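\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{B\"ohm trees, enough points and Scott domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\noindent{\bf Proof}\ }{\par\medskip}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\T}{{\cal T}}
\newcommand{\B}{{\cal B}}
\newcommand{\HH}{{\cal H}}
\newcommand{\A}{{\cal A}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cI}{{\bf I}}
\newcommand{\cK}{{\bf K}}
\newcommand{\suc}{{\bf succ}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\BT}{{\rm BT}}
\newcommand{\Br}{{\rm Br}}

\begin{document}
\maketitle

\begin{abstract}
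A consistent extensional theory of the lambda calculus which identifies terms with the same B\"ohm tree is the theory of a reflexive Scott domain just when it has enough points, that is, satisfies the $\omega$-rule. The same condition characterises those which arise in the relational model, and those which arise from any interpretation satisfying the Approximation Theorem. There are continuum many such theories. They are classified by the tail-invariant unions of effectively compact subsets of Baire space.
\end{abstract}

\section{Introduction}

Which theories of the $\lambda$-calculus come from its concrete semantics? Hyland \cite{Hyl17} takes an interpretation to be a semi-closed algebraic theory, so that each interpretation determines a quotient of the initial one, $\Lambda$. He closes with some questions. How do the theories represented in concrete cartesian closed categories compare, within one category and from one to another? In models of the differential $\lambda$-calculus the Approximation Theorem is automatic: how much variety remains, and how is it detected? What general semantic principles lie behind B\"ohm's technique? I answer these questions at the level of quotients of $\Lambda$, for all extensional theories which contain the theory $\B$ of B\"ohm trees.

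Two such theories are familiar from semantics. Hyland \cite{Hyl76} and Wadsworth \cite{Wad76} showed that Scott's $D_\infty$ gives the greatest, $\HH^*$. Coppo, Dezani-Ciancaglini and Zacchi \cite{CDZ87} found a domain giving Morris's theory $\HH^+$. Later work describes classes of models with one of these two theories. Manzonetto \cite{Man09} gives a categorical condition sufficient for $\HH^*$, and Breuvart \cite{Bre16} an exact one for Krivine's models with the approximation property. Breuvart, Manzonetto and Ruoppolo \cite{BMR18} give exact conditions for both theories among relational graph models, and leave open the description of all the theories which occur. It is also known that Scott's semantics omits some theories \cite{HR92,Sal03}. What has been missing is a criterion for deciding which theories are represented.

Above $\B$ the criterion turns out to be a piece of categorical logic. An extensional theory containing $\B$ is the theory of a reflexive Scott domain if and only if it has enough points as an algebraic theory. No Approximation Theorem is assumed of the domain. Exactly the same theories come from the relational model, and no further ones come from interpretations satisfying the Approximation Theorem, in whatever category. Moreover the theories can be listed. Each is given by a set $O$ of infinite sequences of natural numbers. Two terms are equal when they are equal in $\HH^*$ and their B\"ohm trees have the same infinite branches outside $O$. I call this the Completeness Theorem; it is Theorem \ref{main}.

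The proof turns on one infinitary rule: streams with equal entries are equal. A pumping argument shows that Scott domains satisfying $\B$ cannot avoid the rule. With the rule, every equation reduces to equations between $\eta$-expansions of the identity, and the Baire Category Theorem reduces those to properties of single branches.

I owe much to the proof by Intrigila, Manzonetto and Polonsky \cite{IMP19} that $\HH^+$ is the closure of $\B$ under the $\omega$-rule, which completed \cite{BMPR16}. That is the case $O=\emptyset$ of the syntactic part of the theorem. Propositions \ref{points} and \ref{assemble} adapt their two main devices from finite to infinite expansions. The link between infinite expansions and infinite paths in the web of a model comes from \cite{Bre16,BMR18}.

\section{Syntactic theories}

\subsection{Quotients of the initial theory}

I use the language of \cite{Hyl17} but little of the machinery. A reflexive object in a cartesian closed category gives a $\lambda$-theory $\cal L$. Its points form a $\Lambda$-algebra ${\cal L}(0)$, that is, a $\lambda$-algebra in the sense of \cite{Bar84}. The kernel of the unique map $\Lambda\to{\cal L}$ is a congruence on $\lambda$-terms containing $\beta$-conversion. It is determined by its closed equations, and so by ${\cal L}(0)$.

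From now on {\em theory} means such a congruence $\T$, assumed consistent, and I write $M=_\T N$. It is {\em extensional} if it contains $\eta$. It {\em has enough points} if the algebraic theory $\Lambda/\T$ does: two terms are equal whenever all their closed instances are. It satisfies the {\em $\omega$-rule} if closed terms $M$, $N$ are equal whenever $MZ=_\T NZ$ for all closed $Z$.

\subsection{B\"ohm trees}

The B\"ohm tree $\BT(M)$ is $\bot$ if $M$ is unsolvable. If $M$ has head normal form $\lambda\vec x.hA_0\cdots A_{m-1}$, it has root labelled $\lambda\vec x.h$ and subtrees $\BT(A_i)$. Its nodes are finite sequences of natural numbers, and those not labelled $\bot$ are {\em proper}. I write $\Br(M)\subseteq\N^\N$ for the set of its infinite branches, and $M=_\B N$ for $\BT(M)=\BT(N)$. The {\em approximants} of $M$ are the finite trees obtained from $\BT(M)$ by replacing subtrees by $\bot$. They are read as terms by putting $\Omega$ for $\bot$.

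Let $\approx$ be the largest symmetric relation on terms with the following property. If $M\approx N$, then either both are unsolvable, or in some order their head normal forms are
\begin{equation}\label{hnf}
\lambda\vec x.hA_0\cdots A_{m-1}
\qquad\mbox{and}\qquad
\lambda\vec x\,y_0\cdots y_{k-1}.hB_0\cdots B_{m+k-1}\,,
\end{equation}
where no $y_i$ is free in $h\vec A$, and $A_i\approx B_i$ for $i<m$ and $y_i\approx B_{m+i}$ for $i<k$. I need the following classical facts.

\begin{theorem}\label{classical}
\begin{enumerate}
\item $\B$ is a theory {\rm \cite[Section 16.4]{Bar84}}.
\item Every recursively enumerable B\"ohm-like tree with finitely many free variables is the B\"ohm tree of a term {\rm \cite[Theorem 10.1.23]{Bar84}}.
\item The relation $\approx$ is a theory, $\HH^*$. It contains every theory which identifies the unsolvable terms, and it satisfies the $\omega$-rule {\rm \cite[Sections 16.2, 17.2]{Bar84}}.
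\end{enumerate}
\end{theorem}

\begin{proposition}\label{omega}
A theory containing $\B$ has enough points if and only if it satisfies the $\omega$-rule, and it is then extensional.
\end{proposition}
\begin{pf}
A closed term $Z$ is unsolvable or converts to an abstraction, so $Z=_\B\lambda y.Zy$. Hence either condition gives $\cI=_\T\lambda xy.xy$, which is $\eta$. With enough points, the premiss of the $\omega$-rule gives $Mx=_\T Nx$ and so $M=_\T N$. For the converse, apply the $\omega$-rule repeatedly to the closures of the two terms.
\end{pf}

\subsection{Shapes and regions}

A {\em shape} is a non-empty prefix-closed set $t$ of finite sequences of natural numbers, in which the children of a node $\sigma$ are $\sigma0,\dots,\sigma(k-1)$ for some $k\geq0$ computable from $\sigma$. I call $k$ the {\em arity} of $\sigma$. Write $t/\sigma$ for the shape rooted at $\sigma$, and $[t]$ for the set of infinite branches of $t$. There are countably many shapes, and each $[t]$ is a compact subset of Baire space $\N^\N$. (The sets $[t]$ are the computably bounded $\Pi^0_1$ classes.)

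A shape describes an $\eta$-expansion of the identity. By $\lambda$-definability and the fixed point theorem, there are closed terms $J_t$ with
\[
J_t=_\B\lambda x\,y_0\cdots y_{k-1}.\,x\,(J_{t/0}\,y_0)\cdots(J_{t/(k-1)}\,y_{k-1})\,,
\]
where $k$ is the arity of the root. The nodes of $\BT(J_t)$ are those of $t$. The construction is uniform: given a computable sequence of shapes $t_n$, there is a closed $F$ with $F\num n=_\B J_{t_n}$ for all Church numerals $\num n$. Unwinding (\ref{hnf}) shows that $y\approx B$ just when $B=_\B J_t\,y$ for some shape $t$. This $t$ can be computed from $B$ by head reduction.

Now suppose $M\approx N$. A {\em common node} is a proper node of both B\"ohm trees. At a common node $\sigma$, successive head reductions produce a pair of the form (\ref{hnf}), and $B_{m+i}=_\B J_{t_i}y_i$ for shapes $t_i$. The {\em excess} at $\sigma$ is the shape $\varepsilon_\sigma$ whose root has arity $k$ and subtrees $t_0,\dots,t_{k-1}$.

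\begin{definition}
A {\em region} is a union $O$ of sets of the form $[t]$ which is tail-invariant: a sequence $(p(0),p(1),\dots)$ lies in $O$ if and only if $(p(1),p(2),\dots)$ does. Terms $M$ and $N$ are {\em equal in $\HH_O$} when
\[
M\approx N\qquad\mbox{and}\qquad\Br(M)\setminus O=\Br(N)\setminus O\,.
\]
\end{definition}
That $\HH_O$ is a theory will come out of Section \ref{models}.

\begin{lemma}\label{excess}
Terms $M\approx N$ are equal in $\HH_O$ if and only if $[\varepsilon_\sigma]\subseteq O$ for every common node $\sigma$.
\end{lemma}
\begin{pf}
A branch belonging to just one of the two trees leaves the other at a common node $\sigma$, through one of the arguments $B_{m+i}$. So these branches are exactly the concatenations $\sigma\,(m+i)\,q$ with $i\,q\in[\varepsilon_\sigma]$. Now use tail invariance.
\end{pf}

The largest region gives $\HH^*$. For the empty region, K\"onig's Lemma says that every excess is finite. This is the standard description of $\HH^+$ by B\"ohm trees; see \cite{IMP19}.

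\section{Streams}

\subsection{The stream rule}

Let ${\bf pair}=\lambda abz.zab$, and write $(A_0,\dots,A_{k-1};R)$ for the nested pairs ${\bf pair}\,A_0(\cdots({\bf pair}\,A_{k-1}R))$. Take a closed term $\bf str$ with
\[
{\bf str}\,f\,n=_\beta{\bf pair}\,(fn)\,({\bf str}\,f\,(\suc\,n))\,,
\]
and put $\str F_k={\bf str}\,F\,\num k$ and $\str F=\str F_0$. The B\"ohm tree of $\str F_k$ depends only on the B\"ohm trees of the $F\num n$ for $n\geq k$. There is a closed term $\bf nth$ with ${\bf nth}\,\num n\,\str F=_\beta F\num n$.

\begin{definition}
A theory $\T$ satisfies the {\em stream rule} if, for closed $F$ and $G$, we have $\str F=_\T\str G$ whenever $F\num n=_\T G\num n$ for all $n$.
\end{definition}
In any theory one may replace finitely many entries of a stream by equal ones. I give three different reasons why one may replace them all.

\subsection{Enough points}

The first reason is syntactic. The device of feeding $\Omega$ to a variable is from \cite{IMP19}.

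\begin{proposition}\label{points}
A theory which contains $\B$ and has enough points satisfies the stream rule.
\end{proposition}
\begin{pf}
Suppose $F\num n=_\T G\num n$ for all $n$. Put
\[
\widehat F=\lambda y.\str{\lambda n.\,n\,(\lambda u.u\Omega)\,y\,(Fn)}\,,
\]
and define $\widehat G$ likewise. Entry $n$ of $\widehat FZ$ is $Z\Omega\cdots\Omega(F\num n)$, with $n$ copies of $\Omega$. If $Z$ is closed, $Z\Omega\cdots\Omega$ is unsolvable for large $n$. So from some point on the tails of $\widehat FZ$ and $\widehat GZ$ have the same B\"ohm tree, while the earlier entries are equal in $\T$. The $\omega$-rule gives $\widehat F=_\T\widehat G$.

Let $F'=\lambda n.{\bf nth}\,n\,(\widehat F(n\cK\cI))$, and likewise $G'$. Then $F'=_\T G'$, while $F'\num n=_\beta F\num n$ and $G'\num n=_\beta G\num n$. Hence $\str F=_\B\str{F'}=_\T\str{G'}=_\B\str G$.
\end{pf}

\subsection{Approximation}

Say that a $\Lambda$-algebra has the {\em approximation property} if it carries a partial order in which the value of each closed term is the least upper bound of the values of its approximants. This asks nothing of the ambient category. The theory of such an algebra evidently contains $\B$.

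\begin{proposition}\label{approx}
The theory of a $\Lambda$-algebra with the approximation property satisfies the stream rule.
\end{proposition}
\begin{pf}
The approximants of $\str F$ are exactly the approximants of the terms $(F\num0,\dots,F\num{k-1};\Omega)$ as $k$ varies. So the value of $\str F$ is the least upper bound of the values of these terms. Those depend only on the values of the $F\num n$.
\end{pf}

\subsection{Finitary interpretations}

The third reason does not assume that recursion is interpreted by least fixed points.

\begin{definition}
A $\Lambda$-algebra $\A$ is {\em finitary} if it carries a directed complete partial order for which application is continuous, and $\cI$ is the supremum of a directed set of elements $g$ with finite range $\{ga\mid a\in\A\}$.
\end{definition}

Every reflexive Scott domain is finitary. For a finite set of compact elements closed under existing joins, send each point to the largest member of the set below it. These maps are continuous and have the identity as directed supremum, and their abstractions serve as the $g$. The same holds for continuous lattices and for bifinite domains. It holds too for every reflexive object in coherence spaces or in the relational model, by restricting the identity to finite subsets of the web.

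\begin{proposition}\label{pump}
If the theory of a finitary $\Lambda$-algebra contains $\B$, then it satisfies the stream rule.
\end{proposition}
\begin{pf}
I identify closed terms with their values. Suppose $F\num n=G\num n$ for all $n$. Let ${\bf eq}\,\num k\,\num l$ convert to $\lambda xy.x$ if $k=l$ and to $\lambda xy.y$ otherwise. Take a closed $X$ with
\[
X\,s\,a\,b\,n=_\beta{\bf pair}\,\big({\bf eq}\,a\,b\,(Fn)\,(Gn)\big)\,\big(X\,s\,(sa)\,(sb)\,(\suc\,n)\big)\,.
\]
Thus $X$ advances two counters by $s$ and compares them at each step. Comparing B\"ohm trees gives
\[
X\,\suc\,\num0\,\num0\,\num0=\str F\,,\qquad
X\,\suc\,\num k\,\num l\,\num k=\str G_k\quad(k\neq l)\,.
\]

The element $\suc$ is the directed supremum of the composites $s=(\lambda fhx.f(hx))\,g\,\suc$, with $g$ as in the definition. Fix one such $s$. Put $c_0=\num0$ and $c_{i+1}=s\,c_i$, so that $c_i\leq\num i$. As $s$ has finite range, $c_k=c_l$ for some $k<l$. Unfolding $X$ $k$ times and using monotonicity,
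\begin{align*}
X\,s\,\num0\,\num0\,\num0
&\leq(F\num0,\dots,F\num{k-1};\,X\,s\,c_k\,c_k\,\num k)\\
&\leq(F\num0,\dots,F\num{k-1};\,X\,\suc\,\num k\,\num l\,\num k)\\
&=(G\num0,\dots,G\num{k-1};\,\str G_k)\;=\;\str G\,.
\end{align*}
The supremum of the left side over all $s$ is $\str F$. So $\str F\leq\str G$, and by symmetry they are equal.
\end{pf}

\section{The region of a theory}

Throughout this section $\T$ is an extensional theory containing $\B$.

\subsection{Null shapes}

Call a shape $t$ {\em null} if $J_t=_\T\cI$. Let $O(\T)$ be the union of the sets $[t]$ for $t$ null.

\begin{lemma}\label{children}
A shape $t$ is null if and only if $t/i$ is null for each child $i$ of the root. The set $O(\T)$ is a region.
\end{lemma}
\begin{pf}
If the $t/i$ are null then so is $t$, by $\eta$. Conversely, apply $J_t=_\T\cI$ to the projection $\lambda\vec y.y_i$ and then to $\vec y$, to get $J_{t/i}\,y_i=_\T y_i$.

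If $i\,q\in[t]$ with $t$ null, then $q\in[t/i]$. If $q\in[t]$ with $t$ null, then $i\,q$ is a branch of the null shape with $i+1$ copies of $t$ below its root. So $O(\T)$ is tail-invariant.
\end{pf}

\subsection{B\"ohm's technique}

I put B\"ohm's argument \cite{Bohm68} in a form which allows non-syntactic combinators. An {\em $r$-tupler} in a $\Lambda$-algebra is an element $P$ with $Pa_0\cdots a_{r-1}z=za_0\cdots a_{r-1}$ for all elements $a_i$ and $z$. Write $M^P$ for the value of a term $M$ when every free variable is given the value $P$, and put $\pi_i=\lambda a_0\cdots a_{r-1}.a_i$.

\begin{lemma}\label{descent}
Let $M\approx N$ be closed, and let $\sigma$ be a common node with head normal forms {\rm (\ref{hnf})}. Let $r$ bound the number of arguments at $\sigma$ and at its prefixes in both trees. If $P$ is an $r$-tupler with $MP=NP$, then
\[
(h\vec A)^P=(\lambda\vec y.h\vec B)^P.
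\]
\end{lemma}
\begin{pf}
By induction on $\sigma$. At the root, $\vec x$ is not empty as the terms are closed. So the claim follows by applying $MP=NP$ to further copies of $P$.

Suppose the equation holds at a node and that its child $i<m$ is common. Apply both sides to $r-m$ copies of $P$ and then to $\pi_i$. As $h$ has value $P$, this gives $A_i^P=B_i^P$. Apply this to one copy of $P$ for each abstraction shared by the head normal forms of $A_i$ and $B_i$. The result is the equation at the child.
\end{pf}

\begin{proposition}\label{separate}
Let $M$ and $N$ be closed, with $MZ=_\T NZ$ for all closed $Z$. Then $M\approx N$ and every excess is null.
\end{proposition}
\begin{pf}
We have $M\approx N$ by Theorem \ref{classical}(3). Given a common node $\sigma$, use Lemma \ref{descent} in the closed term algebra of $\T$, with $P=\lambda\vec az.z\vec a$. Apply the resulting equation to the variables $\vec y$, then to $r-m-k$ copies of $P$, then to $\pi_{m+i}$. The left side becomes $y_i$. The right side becomes $B_{m+i}$ with $P$ substituted for the variables other than $\vec y$, and this has the B\"ohm tree of $J_{t_i}y_i$. So each $t_i$ is null, and hence so is $\varepsilon_\sigma$.
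\end{pf}

\subsection{Reassembly}

For the converse one must make infinitely many changes to a B\"ohm tree at once. As in \cite{IMP19}, the changes are read from a stream.

\begin{proposition}\label{assemble}
Suppose $\T$ satisfies the stream rule. If $M\approx N$ and every excess is null, then $M=_\T N$.
\end{proposition}
\begin{pf}
We may take $M$ and $N$ closed and solvable. For a proper node $\sigma$ of $\BT(M)$, let $u_\sigma$ be $\varepsilon_\sigma$ if $\sigma$ is common and $N$ has more abstractions there than $M$. Otherwise let $u_\sigma$ be the one-node shape. Enumerate the proper nodes of $\BT(M)$ computably as $\sigma_0,\sigma_1,\dots$, allowing repetition. Head reduction of $M$ and $N$ shows that $u_{\sigma_n}$ is a computable sequence of shapes. So there is a closed $F$ with $F\num n=_\B J_{u_{\sigma_n}}=_\T\cI$. By the stream rule the terms
\[
F'=\lambda n.{\bf nth}\,n\,\str F\qquad\mbox{and}\qquad G'=\lambda n.{\bf nth}\,n\,\str{\cK\cI}
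\]
are equal in $\T$.

Take a fresh variable $s$ and mark $\BT(M)$ as follows. At each proper node $\sigma$, replace $\lambda\vec x.h\vec A$ by $\lambda\vec x.s\,\num n\,(h\vec A)$, where $n$ is least with $\sigma_n=\sigma$. The marked tree is recursively enumerable, so by Theorem \ref{classical}(2) it is $\BT(C)$ for some term $C$.

The B\"ohm tree of an instance of $C$ can be computed level by level, since unsolvable terms stay unsolvable under substitution. In $C[G'/s]$ each mark acts as $\cI$, so $C[G'/s]=_\B M$. In $C[F'/s]$ the mark at $\sigma$ acts as $J_{u_\sigma}$, and the node becomes
\[
\lambda\vec x\,y_0\cdots y_{k-1}.\,h\,\vec A\,(J_{u_\sigma/0}\,y_0)\cdots(J_{u_\sigma/(k-1)}\,y_{k-1})\,,
\]
where $k$ is the arity of the root of $u_\sigma$ and the $A_i$ are treated in the same way.

So $M$ is equal in $\T$ to a term whose B\"ohm tree is described thus. At each common node it has the longer of the two labels in (\ref{hnf}), with the surplus arguments $\BT(B_{m+i})$ unchanged. It has $\bot$ wherever both trees do. This description is symmetric in $M$ and $N$, so $N$ is equal in $\T$ to a term with the same B\"ohm tree. Hence $M=_\T N$.
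\end{pf}

\subsection{A category argument}

It remains to show that whether a shape is null depends only on its individual branches.

\begin{proposition}\label{baire}
Suppose $\T$ satisfies the stream rule. A shape $t$ is null if and only if $[t]\subseteq O(\T)$.
\end{proposition}
\begin{pf}
One direction is the definition. For the other, suppose $[t]\subseteq O(\T)$ but $t$ is not null. Let the {\em core} of $t$ be the set of nodes $\sigma$ with $t/\sigma$ not null. By Lemma \ref{children} it is prefix-closed and each of its nodes has a child in it. So its infinite branches form a non-empty compact set $K$, and every node of the core lies on one of them.

Now $K$ is covered by the countably many closed sets $[u]$ with $u$ null. By the Baire Category Theorem, there are a node $\sigma$ of the core and a null $u$ such that every member of $K$ through $\sigma$ lies in $[u]$. Replace $t$ and $u$ by $t/\sigma$ and $u/\sigma$. Then $t$ is not null, $u$ is null, and the core of $t$ is contained in $u$.

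Compare $J_t\approx J_u$. The common nodes are the $\tau\in t\cap u$. An immediate subtree of the excess at $\tau$ has one of two forms. It may be $u/\tau i$, which is null as $u$ is. Or it may be $t/\tau i$ with $\tau i\notin u$, which is null as $\tau i$ is outside the core. So every excess is null. Proposition \ref{assemble} gives $J_t=_\T J_u=_\T\cI$, a contradiction.
\end{pf}

\begin{theorem}\label{classify}
An extensional theory $\T$ which contains $\B$ and satisfies the stream rule has enough points, and $\T=\HH_{O(\T)}$.
\end{theorem}
\begin{pf}
Propositions \ref{separate} and \ref{assemble} give the $\omega$-rule. They also show that closed terms are equal in $\T$ just when they are related by $\approx$ and every excess is null. By Proposition \ref{baire} and Lemma \ref{excess}, that is equality in $\HH_{O(\T)}$. Neither relation is affected by abstracting free variables.
\end{pf}

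\section{Models}\label{models}

\subsection{The web of a region}

Fix a region $O$. I build a relational model and a Scott domain for it together. A {\em collection} means a finite multiset in the first case and a finite set in the second.

For each shape $t$ with $[t]\not\subseteq O$, choose a point of $[t]\setminus O$. Let $W$ be the countable set of points chosen. We want a countable set $D$ with a bijection $d\mapsto(d_0,d_1,\dots)$ onto the sequences of collections from $D$ which are almost everywhere empty. Start with {\em atoms} $(p,n)$ for $p\in W$ and $n\in\N$. The sequence of $(p,n)$ has the singleton of $(p,n+1)$ in place $p(n)$ and is empty elsewhere. Distinct atoms have distinct sequences. At each later stage, add one new element for each admissible sequence over the existing elements which is not yet represented. Let $D$ be the union of the finite stages.

Write $a\to e$ for the element with sequence $(a,e_0,e_1,\dots)$. Every element is uniquely of this form. Write $*$ for the element whose collections are all empty, so that $*=\emptyset\to*$.

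\begin{lemma}\label{web}
Suppose given sets $Q^n_t\subseteq D$, for shapes $t$ and $n\in\N$, with $Q^0_t=\emptyset$. Suppose that the condition
\begin{equation}\label{step}
\mbox{every member of $d_i$ lies in $Q^n_{t/i}$, for each child $i$ of the root of $t$}
\end{equation}
is sufficient for $d\in Q^{n+1}_t$, and necessary when $d$ is an atom. Then $\bigcup_nQ^n_t=D$ if and only if $[t]\subseteq O$.
\end{lemma}
\begin{pf}
If $d\notin Q^n_t$, then by induction there are a node $q$ of $t$ of length $n$ and elements $d=d^0,\dots,d^n$ with $d^{j+1}\in(d^j)_{q(j)}$. If this holds for all $n$, K\"onig's Lemma gives an infinite such chain, with $q\in[t]$. Along the chain the stage falls until an atom is reached. So $q$ shares a tail with a member of $W$, and $q\notin O$.

Conversely, if $[t]\not\subseteq O$, take $p\in W\cap[t]$. Let $t^m$ be the shape rooted at the prefix of $p$ of length $m$. Induction on $n$ shows that $(p,m)\notin Q^n_{t^m}$ for all $m$. So $(p,0)$ lies in no $Q^n_t$.
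\end{pf}

The lemma will be applied to the truncations of $J_t$, given by
\[
J^0_t=\Omega\,,\qquad
J^{n+1}_t=\lambda x\,y_0\cdots y_{k-1}.\,x\,(J^n_{t/0}\,y_0)\cdots(J^n_{t/(k-1)}\,y_{k-1})\,.
\]
Under the approximation property, $\sem{J_t}$ is the supremum of the $\sem{J^n_t}$.

\subsection{The relational model}

In the relational model \cite{BEM07} the objects are sets, and a map from $X$ to $Y$ is a relation between finite multisets over $X$ and elements of $Y$. A {\em relational graph model} is an infinite set $D$ with an injection $(a,e)\mapsto(a\to e)$, where $a$ ranges over finite multisets over $D$ and $e$ over $D$. It is a reflexive object, and it interprets the differential $\lambda$-calculus.

Concretely, contexts assign multisets to variables, and terms are interpreted by the rules
\[
\frac{}{x:[d]\vdash x:d}\qquad
\frac{\Gamma,x:a\vdash M:e}{\Gamma\vdash\lambda x.M:a\to e}
\]
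\[
\frac{\Gamma\vdash M:[c_1,\dots,c_l]\to e\qquad\Delta_j\vdash N:c_j\quad(1\leq j\leq l)}
{\Gamma+\Delta_1+\cdots+\Delta_l\vdash MN:e}\;.
\]
The points are the subsets of $D$. Their application $uv$ consists of the $e$ such that $a\to e$ lies in $u$ for some multiset $a$ over $v$. Every relational graph model has the approximation property under inclusion, with $\sem\Omega=\emptyset$ \cite{MR14,BMR18}. It is extensional when the injection is a bijection, as it is for our web.

\begin{proposition}\label{rel}
The relational graph model on the web of $O$ has theory $\HH_O$.
\end{proposition}
\begin{pf}
Induction on $n$ using the rules gives $\sem{J^n_t}=\{[d]\to d\mid d\in Q^n_t\}$, where $Q^0_t=\emptyset$ and $Q^{n+1}_t$ is defined by (\ref{step}). As $\sem\cI=\{[d]\to d\mid d\in D\}$, Lemma \ref{web} shows that $t$ is null just when $[t]\subseteq O$. So the region of the theory is $O$. Now apply Proposition \ref{approx} and Theorem \ref{classify}.
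\end{pf}

\subsection{The Scott domain}

Now let collections be finite sets. Let $\leq$ be the least reflexive relation on $D$ closed under the rule
\begin{quote}
$d\leq e$ if, for all $i$ and all $e'\in e_i$, there is $d'\in d_i$ with $e'\leq d'$.
\end{quote}
The premiss of the rule holds whenever $d\leq e$, including when $d=e$. The relation is transitive, by induction on the sum of the heights of two derivations. Write $\dn a$ for the down-set generated by $a$. Then $(a\to d)\leq(b\to e)$ just when $b\subseteq\dn a$ and $d\leq e$.

The down-sets of $D$ form an algebraic lattice $U$. The formulae
\[
uv=\{e\mid (a\to e)\in u\mbox{ for some finite }a\subseteq v\}\,,\qquad
\lambda f=\{a\to e\mid e\in f(\dn a)\}
\]
give inverse isomorphisms between $U$ and its space of continuous endomaps. This is a model of Krivine's kind \cite{Kri93}. Its web need not be well founded, so the approximation property needs proof. I use the usual computability method, handling the atoms by a positivity argument of the kind due to Mendler \cite{Men91}.

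\begin{proposition}\label{scottapprox}
$U$ has the approximation property under inclusion, and $\sem\Omega=\emptyset$.
\end{proposition}
\begin{pf}
During the proof give $\bot$ in approximants the value $\emptyset$. The result then shows that $\sem\Omega=\emptyset$, so the two readings agree. An approximant of $M$ comes from a reduct of $M$ by replacing subterms by $\bot$, so its value is contained in that of $M$. We need the other inclusion.

Fix a valuation $\rho$ giving each $\dn a$, for $a$ finite, to infinitely many variables. Let ${\rm Up}(d)$ be the set of terms with an approximant whose value at $\rho$ contains $d$. Let ${\rm Lo}(d)$ be the set of those members which convert to a term of the form $x\vec M$. Call a set of terms {\em $d$-adequate} if it is closed under $\beta$-conversion and lies between ${\rm Lo}(d)$ and ${\rm Up}(d)$. The $d$-adequate sets form a complete lattice. Write $X\Rightarrow Y$ for $\{M\mid MN\in Y\mbox{ for all }N\in X\}$.

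{\em Claim.} If $X_c$ is $c$-adequate for each $c\in a$, and $Y$ is $e$-adequate, then $(\bigcap_{c\in a}X_c)\Rightarrow Y$ is $(a\to e)$-adequate.

Take $M\in{\rm Lo}(a\to e)$ and $N\in\bigcap X_c$. Approximants are directed, so one approximant of $N$ has value containing $a$. Hence $MN\in{\rm Lo}(e)\subseteq Y$. Conversely, take $M$ in $(\bigcap X_c)\Rightarrow Y$ and a fresh $y$ with $\rho(y)=\dn a$. Then $y\in\bigcap X_c$, so $e$ is in the value of an approximant $A$ of $My$. In particular $M$ is solvable. If its head normal form is an abstraction, then $\lambda y.A$ is an approximant of $M$ whose value contains $a\to e$. Otherwise $A$ is $A'y$ or $A'\bot$ with $A'$ an approximant of $M$, and the value of $A'$ contains $a\to e$. This proves the Claim.

Next we find $d$-adequate sets $R(d)$. For a finite set $a$, write $R(a)=\bigcap_{c\in a}R(c)$, so that $R(\emptyset)$ is the set of all terms. By the Claim and Tarski's theorem, the monotone operation $Y\mapsto(R(\emptyset)\Rightarrow Y)$ has a $*$-adequate fixed point $R(*)$. We require that
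\begin{equation}\label{real}
R(d)=R(d_0)\Rightarrow\cdots\Rightarrow R(d_{k-1})\Rightarrow R(*)
\end{equation}
whenever $d_i$ is empty for $i\geq k$. The right side does not depend on $k$.

For the atoms, (\ref{real}) gives the set for $(p,n)$ as an antitone function of the set for $(p,n+1)$. Order the $(p,n)$-adequate sets by inclusion when $n$ is even, and by reverse inclusion when $n$ is odd. The equations then define a monotone operation on the product of these lattices, so they have a solution. For the remaining elements, (\ref{real}) is a definition by recursion on the stage.

It follows from (\ref{real}) that $R(a\to e)=R(a)\Rightarrow R(e)$. It also follows, by induction on derivations, that $d\leq e$ implies $R(e)\subseteq R(d)$.

Now let $\xi$ be a valuation and $\theta$ a substitution, with $\theta(x)\in R(c)$ whenever $x$ is free in $M$ and $c\in\xi(x)$. Induction on $M$ shows that $M\theta\in R(d)$ for all $d\in\sem M_\xi$. Variables and applications are immediate. For an abstraction, use closure under conversion and the fact that a member of $R(a)$ lies in $R(c)$ for all $c\in\dn a$. So if $M$ is closed and $d\in\sem M$, then $M\in R(d)\subseteq{\rm Up}(d)$.
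\end{pf}

\begin{proposition}\label{scott}
The reflexive lattice $U$ has theory $\HH_O$.
\end{proposition}
\begin{pf}
Let $f^n_t(v)=\sem{J^n_t}\,v$. By induction and extensionality, $f^n_t(v)\subseteq v$. Put $Q^n_t=\{d\mid d\in f^n_t(\dn d)\}$. Then $t$ is null just when $\bigcup_nQ^n_t=D$.

Write $d=d_0\to\cdots\to d_{k-1}\to e$, where $k$ is the arity of the root of $t$, and put $w_i=f^n_{t/i}(\dn d_i)$. Then $d\in Q^{n+1}_t$ just when $e\in(\dn d)\,w_0\cdots w_{k-1}$. This says that there are finite $b_i\subseteq w_i$ with $(b_0\to\cdots\to b_{k-1}\to e)\leq d$, that is, that $d_i\subseteq w_i$ for all $i<k$. By monotonicity this follows from (\ref{step}). It is the same as (\ref{step}) when each $d_i$ has at most one member, as is the case for atoms. So Lemma \ref{web} applies, and we conclude as in Proposition \ref{rel}.
\end{pf}

\subsection{The Completeness Theorem}

\begin{theorem}\label{main}
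{\rm (Completeness Theorem)} For an extensional theory $\T$ containing $\B$, the following are equivalent.
\begin{enumerate}
\item $\T$ has enough points, that is, satisfies the $\omega$-rule.
\item $\T$ is the theory of a reflexive Scott domain.
\item $\T$ is the theory of a reflexive object in the relational model.
\item $\T$ is the theory of a finitary $\Lambda$-algebra.
\item $\T$ is the theory of a $\Lambda$-algebra with the approximation property.
\item $\T$ satisfies the stream rule.
\item $\T=\HH_O$ for some region $O$.
\end{enumerate}
Every $\HH_O$ is such a theory, and $O\mapsto\HH_O$ is an order isomorphism from the regions onto these theories.
\end{theorem}
\begin{pf}
Each of (2) and (3) implies (4). Each of (1), (5) and (4) implies (6), by Propositions \ref{points}, \ref{approx} and \ref{pump} respectively. Theorem \ref{classify} shows that (6) implies (1) and (7). By Propositions \ref{rel}, \ref{scottapprox} and \ref{scott}, every $\HH_O$ is an extensional theory which contains $\B$ and satisfies (2), (3) and (5), and its region is $O$. Both $O\mapsto\HH_O$ and $\T\mapsto O(\T)$ preserve inclusion.
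\end{pf}

\begin{corollary}
The extensional theories of Scott domains which contain $\B$ form a frame with $2^{\aleph_0}$ elements. The least is $\HH^+$ and the greatest is $\HH^*$.
\end{corollary}
\begin{pf}
Regions are closed under unions, and under binary intersections since $[t]\cap[u]=[t\cap u]$. If $p$ is computable, its prefixes and their left siblings form a shape with $p$ as its only infinite branch. So for each $S\subseteq\N$, the sequences which are eventually constant with value in $S$ form a region.
\end{pf}

In particular, every extensional reflexive Scott domain which satisfies $\B$ satisfies all of $\HH^+$. The theory $\B\eta$ generated by $\B$ and $\eta$ is strictly smaller than $\HH^+$ \cite{IMP19}. So it is the theory of no Scott domain, bifinite domain or coherence space.

There is also completeness for consequence.

\begin{corollary}
Let $E$ be a set of equations consistent with $\B$. An equation holds in all extensional reflexive Scott domains satisfying $\B$ and $E$ if and only if it is derivable from $\B$ and $E$ with the $\omega$-rule. These equations form $\HH_O$, where $O$ consists of the sequences sharing a tail with a branch of just one side of some equation in $E$.
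\end{corollary}
\begin{pf}
By Theorem \ref{classical}(3), $E\subseteq\HH^*$. By the proof of Lemma \ref{excess}, $O$ is the tail closure of a union of sets $[\varepsilon_\sigma]$. Deleting or prefixing a given initial segment takes sets of the form $[t]$ to sets of that form, so $O$ is a region. It is plainly the least region with $E\subseteq\HH_O$. Now apply Theorem \ref{main}.
\end{pf}

\subsection{Without extensionality}

For relational graph models the list can be completed. The argument is the familiar use of a non-syntactic tupler, as in \cite{Hyl76,BL80}. That $\B$ is the theory of some relational graph model is shown in \cite{BMR18}.

\begin{theorem}
The theories of relational graph models are exactly $\B$ and the $\HH_O$.
\end{theorem}
\begin{pf}
If the injection is a bijection, Theorem \ref{main} applies. Otherwise take $o\in D$ not of the form $a\to e$. The theory contains $\B$, and I show that it is no larger.

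Suppose closed $M$ and $N$ have the same value but different B\"ohm trees. Then $M\approx N$, so some common node has head normal forms (\ref{hnf}) with $k>0$. Take $r$ as in Lemma \ref{descent} and put
\[
P=\sem{\lambda a_0\cdots a_{r-1}z.z\vec a}\;\cup\;\{\emptyset\to\cdots\to\emptyset\to o\}\,,
\]
with $m$ arrows. Application preserves unions on the left, and the added element contributes nothing after more than $m$ arguments. So $P$ is an $r$-tupler, and $(h\vec A)^P=(\lambda\vec y.h\vec B)^P$. But $o$ belongs to the left side, and it belongs to the value of no abstraction.
\end{pf}

\section{Conclusions and further questions}

To find the theory of an extensional interpretation satisfying the Approximation Theorem, one now has only to ask which $J_t$ it identifies with $\cI$. The answer is a region, and regions can be compared whatever categories they came from. B\"ohm's technique is used once, in Section 4, and need not be repeated for each model. The variety which Hyland suspected in the differential models is visible already in their quotients of $\Lambda$, and at that level the region accounts for all of it in the extensional case.

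Three matters are not settled here. I have classified the quotients of $\Lambda$, and not the ambient $\lambda$-theories up to isomorphism. Proposition \ref{pump} does not use $\eta$, so the stream rule is necessary for the non-extensional theories of Scott domains above $\B$ as well; I do not know whether it is sufficient. Finally, the pumping argument needs maps of finite range. It leaves open whether an arbitrary reflexive cpo which satisfies $\B$ must satisfy the stream rule.

\end{document}
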